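\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tE}{\widetilde E}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\tc}{\widetilde\chi}

\begin{document}

\title[Tangle endomorphisms and knot genus]{Tangle endomorphisms of modular categories, and the genus of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai and Gilmer proved that, in the $SO(3)$ and $SU(2)$ skein theories, the tangle endomorphism of a surgery presentation is strong shift equivalent to the Turaev-Viro endomorphism. We prove this for every modular category over a commutative ring, with an explicit chain of equivalences for every presentation. We then show that the enlarged family of invariants computes the genus of every knot: Walker's lower bound, given by the number of non-zero eigenvalues, is attained by the Drinfeld double of a suitable finite group. For a closed hyperbolic $3$-manifold, the growth rate of the same numbers is the Thurston norm.
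\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{History}
Let $M$ be a closed $3$-manifold and $\chi\in H^1(M;\bz)$ a primitive class. The basic example is $0$-surgery on a knot. Cutting $M$ along a surface $\Sigma$ dual to $\chi$ gives a cobordism $E$ from $\Sigma$ to itself, and a TQFT $(V,Z)$ turns $E$ into an endomorphism $Z(E)$ of $V(\Sigma)$. Walker observed that, over a field, the number of non-zero eigenvalues of $Z(E)$ does not depend on $\Sigma$. This number is at most $\dim V(\Sigma)$, so it bounds the genus of $\Sigma$ from below. We call this \emph{Walker's bound}. Turaev and Viro refined the invariant to the similarity class of the invertible part of $Z(E)$. Gilmer refined it further to the strong shift equivalence (SSE) class of $Z(E)$ over any ring. See \cite{G1,G2} and \cite[\S1.1]{CG} for these developments.

Ohtsuki \cite{O} attached a matrix to a surgery presentation of $(M,\chi)$ and a modular category. He sketched a proof that the resulting polynomial is an invariant, and stated that it agrees with that of Turaev and Viro. Cai and Gilmer \cite[Theorems 3.7 and 5.1]{CG} proved that this matrix, the \emph{tangle endomorphism}, is SSE to $Z(E)$, so that its SSE class is an invariant. They did so for the $SO(3)$ and $SU(2)$ theories of \cite{BHMV}, by putting the presentation in a standard form and comparing matrix entries. They left general modular categories aside.

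For the TQFT of a finite group, Gilmer \cite{G2} related $Z(E)$ to the representation shifts of Silver and Williams, whose entropy is tied to fibering \cite{SW}. Friedl and Vidussi \cite{FV1} and Friedl and Nagel \cite{FN} showed that twisted Alexander polynomials detect the Thurston norm. Boileau and Friedl \cite{BF} deduced that the finite quotients of a knot group determine the genus. Genus bounds from non-semisimple quantum invariants appear in \cite{LV}. To our knowledge, no family of TQFTs has been shown to make Walker's bound sharp for all knots.

\subsection{Results of this paper}
Theorem \ref{main} extends the theorem of Cai and Gilmer to every modular category over a commutative ring. The proof is short and needs no standard form. It gives a chain of elementary equivalences whose length can be read from the diagram.

Most of the paper is about the strength of the invariants so obtained. For a finite group $G$, let $\rho_G$ be the number of non-zero eigenvalues of the tangle endomorphism for the Drinfeld double of $G$, and let $V_G$ be the corresponding TQFT. Theorem \ref{growth} says that for irreducible $M$ there are groups $G$, with few conjugacy classes, such that $\rho_G\ge |G|^{\|\chi\|-\epsilon}$. Here $\|\chi\|$ is the Thurston norm. We deduce in Theorem \ref{genus} that, for every knot $K$,
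\[
\operatorname{genus}(K)=\max_G\ \min\{g:\ \rho_G\le \dim V_G(\Sigma_g)\}.
\]
Thus Walker's bound is sharp. Theorem \ref{norm} expresses $\|\chi\|$ as a growth rate of $\rho_G$ whenever $M$ is irreducible and some norm-minimizing surface has no torus component.

The topological input is the work of Friedl, Nagel and Vidussi, which rests on that of Agol, Przytycki and Wise. Two difficulties separate it from Walker's bound. First, twisted homology controls only one summand of the relevant matrix, and the other summands might cancel its eigenvalues. We prevent this with tensor powers and positivity (Lemma \ref{tensor}). Second, the extensions by abelian groups that twisted homology suggests make $V_G(\Sigma_{g-1})$ as large as the lower bound one can prove. We use highly non-commutative $p$-groups instead (Lemma \ref{group}).

The groups depend on $M$, and we give no bound on their order. We make no claim about sharpness within the $SO(3)$ or $SU(2)$ theories.

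\subsection{Organization of this paper}
Section \ref{prelim} fixes notation. Section \ref{tangle} defines the tangle endomorphism and states Theorems \ref{main} and \ref{growth}. Section \ref{TV} proves the first of these. Sections \ref{homology} and \ref{flat} prepare the proof of the second, which is given in Section \ref{proofgrowth}. Section \ref{applications} treats the genus and the Thurston norm, and Section \ref{example} contains an example.

\subsection{Convention}
Manifolds are oriented, $M$ is closed and connected, and $\chi$ is primitive. We write $M_m$ for the $m$-fold cyclic cover of $M$ defined by $\chi$, $\Sigma_g$ for the closed connected surface of genus $g$, and $e(\cdot)$ for the Euler characteristic. The Thurston norm $\|\chi\|$ is the minimum of $\sum_i\max(0,-e(S_i))$ over surfaces dual to $\chi$, with components $S_i$. The number of conjugacy classes of a finite group $G$ is $k(G)$.

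\section{Preliminaries}\label{prelim}

\subsection{The TQFT of a modular category}
Let $\C$ be a modular category over a commutative ring $\Bbbk$ in the sense of \cite[Chapter II]{T1}, with simple objects $V_i$ and a chosen rank $\mathcal D$. We adjoin direct sums if necessary. Let $(V,Z)$ be the associated TQFT \cite[IV.9]{T1}, which takes values in finitely generated projective modules. Surfaces carry colored marks and a lagrangian. Cobordisms carry a $\C$-colored ribbon graph and an integer weight, for which we follow the conventions of \cite[\S2]{CG}. Raising the weight by one multiplies $Z$ by a unit $\kappa$. The \emph{closure} of a cobordism from a surface to itself is the weighted manifold obtained by gluing its ends.

We use four standard properties.
\begin{enumerate}
\item[(T1)] Gluings along disjoint surfaces commute, weights included. In particular $B\circ A$ and $A\circ B$ have the same closure, and extended surgery on a link in the interior of a cobordism commutes with closure. See \cite[\S2]{GM} and \cite[Lemma 2.13]{CG}.
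\item[(T2)] Extended surgery on a framed link has the same effect on $Z$ as coloring the link by $\omega=\mathcal D^{-1}\sum_i\dim(V_i)V_i$.
\item[(T3)] The module of a sphere with marks $Y_1,\dots,Y_j$ is $\Hom(\mathbf 1,Y_1\otimes\dots\otimes Y_j)$. A tangle in $D^2\times I\subset S^2\times I$, with weight $s$, acts by $\kappa^s$ times composition with its Reshetikhin-Turaev operator.
\item[(T4)] The trace of $Z(E)$ is the invariant of the closure of $E$.
\end{enumerate}
Property (T1) is independent of $\C$. For closed manifolds, (T2) is the surgery formula that defines $Z$. It follows for cobordisms because the TQFT is non-degenerate.

\subsection{Surgery presentations}
As in \cite[\S2.3]{CG}, a \emph{surgery presentation} $(D_0,L,s,\Gamma)$ consists of the following data in $S^3$:
\begin{itemize}
\item a disk $D_0$ bounded by an oriented $0$-framed unknot $K_0$;
\item a framed link $L$ transverse to $D_0$, each of whose components has linking number zero with $K_0$;
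\item a weight $s$;
\item a colored ribbon graph $\Gamma$, disjoint from $K_0\cup L$ and transverse to $D_0$.
\end{itemize}
It presents $((M,r),\chi,\Gamma)$ if extended surgery on $K_0\cup L$ gives $M$ with weight $r$, and $\chi$ is induced by linking with $K_0$. Every such triple has a presentation \cite[Proposition 2.17]{CG}.

Surgery on $K_0$ alone gives $S^2\times S^1$ with weight $s$, and $D_0$ caps off to a sphere $S^2\times\{0\}$. The components of $L$ lift to closed curves in $S^2\times\br$.

\begin{de}
The \emph{height} of the presentation is the largest number of spheres $S^2\times\{j\}$, $j\in\bz$, met by a single lifted component of $L$.
\end{de}

The height is at most $\frac12|L\cap D_0|$. It is at most $1$ for the standard presentations of \cite{CG}.

\subsection{Strong shift equivalence}
Two endomorphisms of finitely generated projective modules are \emph{elementarily equivalent} if they have the form $RS$ and $SR$. Strong shift equivalence is the equivalence relation this generates. It preserves the traces of all positive powers.

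The \emph{eventual rank} of a real or complex square matrix is the rank of its sufficiently high powers. It equals the number of non-zero eigenvalues, counted with multiplicity. These eigenvalues are determined by the traces of the positive powers.

\subsection{The TQFT of a finite group}
For a finite group $G$, let $(V_G,Z_G)$ be the TQFT of the modular category of complex representations of the Drinfeld double of $G$, with $\mathcal D=|G|$. Here $\kappa=1$, so weights play no role. For a closed connected $3$-manifold $N$,
\begin{equation}\label{DW}
Z_G(N)=|\Hom(\pi_1N,G)|/|G|.
\end{equation}
This is the Dijkgraaf-Witten invariant; see \cite[Chapter 17 and Appendix H]{TVi}. We also use the Frobenius-Mednykh formula
\[
|\Hom(\pi_1\Sigma_g,G)|=|G|^{2g-1}\sum_\pi(\dim\pi)^{2-2g},
\]
where $\pi$ runs over the irreducible representations. For $g\ge1$ it gives
\begin{equation}\label{FM}
|G|^{2g-1}\le|\Hom(\pi_1\Sigma_g,G)|\le|G|^{2g-1}k(G).
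\end{equation}

\begin{lem}\label{dim}
The dimension of $V_G(\Sigma_g)$ is non-decreasing in $g$ and equals $1$ for $g=0$. It is at most $|G|^{2g-1}k(G)$ for $g\ge1$, and at most $|G|^{2g-2}k(G)^2$ for $g\ge2$.
\end{lem}

\begin{proof}
By (T4) and \eqref{DW},
\[
\dim V_G(\Sigma_g)=Z_G(\Sigma_g\times S^1)=\sum_{a}|\Hom(\pi_1\Sigma_g,C_a)|/|C_a|,
\]
where $a$ runs over representatives of the conjugacy classes and $C_a$ is the centralizer of $a$. The first sentence follows, since $\pi_1\Sigma_{g+1}$ maps onto $\pi_1\Sigma_g$. Counting commuting pairs gives $|C_a|k(C_a)\le|G|k(G)$. So for $g\ge 1$, \eqref{FM} bounds the dimension by $|G|k(G)\sum_a|C_a|^{2g-3}$. The last sum is at most $|G|^{2g-2}\sum_a|C_a|^{-1}=|G|^{2g-2}$. For $g\ge2$ it is also at most $k(G)|G|^{2g-3}$.
\end{proof}

\section{The tangle endomorphism of a modular category}\label{tangle}

Put $X=\bigoplus_iV_i$ and $w=\bigoplus_i\mathcal D^{-1}\dim(V_i)\,\mathrm{id}_{V_i}\in\End(X)$. Given a surgery presentation, orient $L$ and color it by $X$. On each component, away from $D_0$, insert one coupon labelled $w$. Call the resulting ribbon graph $L^\bullet$. By linearity, $L^\bullet$ acts as $L$ colored by $\omega$ in any cobordism that contains $L$ in its interior.

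\begin{de}
Cut $S^2\times S^1$, containing $L^\bullet\cup\Gamma$, along $S^2\times\{0\}$, and give the result the weight $s$. The \emph{tangle endomorphism} $T_\C$ is the value of $Z$ on this cobordism.
\end{de}

By (T3), $T_\C$ is computed directly from the diagram. Expanding $X$ writes its domain as a direct sum over colorings of the points of $L\cap D_0$ by simple objects. Colorings that disagree at the two ends of a strand contribute zero. A strand of color $i$ carrying a coupon acquires the factor $\mathcal D^{-1}\dim(V_i)$. This is the construction of \cite[\S3]{CG}, after \cite{O}, with coupons in place of black dots.

\begin{thm}\label{main}
Let $\C$ be any modular category over a commutative ring. Let $(D_0,L,s,\Gamma)$ be any surgery presentation of $((M,r),\chi,\Gamma)$, and let $h$ be its height. There is a connected surface $\Sigma\subset M$ of genus $\frac12|L\cap D_0|$, dual to $\chi$, such that $T_\C$ is joined to the Turaev-Viro endomorphism $Z(E_\Sigma)$ by $h$ elementary equivalences. In particular, the SSE class of $T_\C$ depends only on $((M,r),\chi,\Gamma)$.
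\end{thm}

For $\Gamma=\emptyset$, write $T_G$ for the tangle endomorphism in the theory $(V_G,Z_G)$, and $\rho_G=\rho_G(M,\chi)$ for its eventual rank.

\begin{thm}\label{growth}
Suppose that $M$ is irreducible. For every $\epsilon>0$ there is a non-trivial finite group $G$ with
\[
k(G)\le|G|^{\epsilon}\qquad\text{and}\qquad\rho_G(M,\chi)\ge|G|^{\|\chi\|-\epsilon}.
\]
\end{thm}

We prove Theorem \ref{main} in the next section and Theorem \ref{growth} in Section \ref{proofgrowth}.

\section{The Turaev-Viro endomorphism and the proof of Theorem \ref{main}}\label{TV}

Let $N$ be a closed weighted $3$-manifold with a colored ribbon graph and a primitive class in $H^1(N;\bz)$. Let $S$ be a surface dual to this class, transverse to the graph and disjoint from its coupons. Choose a lagrangian for $S$. Let $E_S$ be $N$ cut along $S$, with the unique weight for which its closure has the weight of $N$. Then $Z(E_S)$ is the \emph{Turaev-Viro endomorphism}. Its SSE class is independent of $S$ and of the lagrangian, by \cite{G2} and \cite[Proposition 4.4]{CG}; that argument uses only (T1) and functoriality. We need its basic step.

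\begin{lem}\label{step}
Suppose that a surface $S'$, transverse to the graph and disjoint from its coupons, splits $E_S$ into cobordisms $A$ from $S$ to $S'$ and $B$ from $S'$ to $S$. Then $Z(E_S)$ and $Z(E_{S'})$ are elementarily equivalent.
\end{lem}

\begin{proof}
Give $A$ the weight zero, and weight $B$ so that $B\circ A=E_S$. By (T1), the closure of $A\circ B$ has the weight of $N$, so $A\circ B=E_{S'}$. Hence $Z(E_S)=Z(B)Z(A)$ and $Z(E_{S'})=Z(A)Z(B)$.
\end{proof}

By definition, $T_\C$ is itself a Turaev-Viro endomorphism: that of $S^2\times S^1$ with the graph $L^\bullet\cup\Gamma$. We move the cutting surface off $L$ by adding tubes. Such tubes are classical, and are used for standard presentations in \cite{G1} and \cite[\S4]{CG}. The point is that each layer of tubes is an instance of Lemma \ref{step}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $N=S^2\times S^1$, with weight $s$ and graph $L^\bullet\cup\Gamma$. Let $S$ be a connected cutting surface as above, in the class of $S^2\times\{0\}$. Denote its lifts to $S^2\times\br$ by $S_j$, and the region between $S_j$ and $S_{j+1}$ by $E_j$. Let $h(S)$ be the largest number of the $S_j$ met by one lifted component of $L$. Suppose $h(S)>0$.

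Let $C$ be a lifted component that meets some $S_j$. Since $C$ is a circle, there is a largest index $b=b(C)$ with $C\cap S_b\ne\emptyset$. Then $C\cap E_b$ consists of arcs with both ends on $S_b$, and every point of $C\cap S_b$ is an end of one of them. As $C$ varies, these arcs form a family invariant under deck transformations. So they descend to finitely many disjoint arcs in $E_S$, with ends on the incoming copy of $S$.

Let $A\subset E_S$ be the union of a thin collar of that copy of $S$ with thin tubes around these arcs. Let $S'$ be the other boundary component of $A$. It is connected, its genus exceeds that of $S$ by the number of arcs, and it meets $L$ in two fewer points for each arc. Lemma \ref{step} applies to $S'$.

Let $S'_j$ be the lift of $S'$ in $E_j$. If $j\ne b(C)$, none of the chosen arcs in $E_j$ belongs to $C$, so $C\cap S'_j$ is in bijection with $C\cap S_j$. If $j=b(C)$, then $C\cap S'_j$ is empty. Lifted components that miss every $S_j$ also miss every $S'_j$. Therefore $h(S')=h(S)-1$.

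Start from $S^2\times\{0\}$ and repeat this $h$ times. We reach a connected surface $\Sigma$ of genus $\frac12|L\cap D_0|$ that is disjoint from $L$. Let $E'$ be $N$ cut along $\Sigma$. Then $T_\C$ is joined to $Z(E')$ by $h$ elementary equivalences.

Now $L$ lies in the interior of $E'$. By (T2), $Z(E')=Z(E'')$, where $E''$ is obtained by erasing $L^\bullet$ and doing extended surgery on $L$. By (T1), the closure of $E''$ is the result of extended surgery on $L\subset N$, which is $(M,r)$ with the graph $\Gamma$. The surface $\Sigma$ is dual to $\chi$ in $M$, because every loop in $M$ can be moved into $N\setminus L$. So $E''=E_\Sigma$.
\end{proof}

\begin{rem}
The proof applies unchanged to the skein theories of \cite{CG}, reading the color $X$ as a sum over colors. There all the modules in the chain are free, so we recover \cite[Theorems 3.7 and 5.1]{CG}.
\end{rem}

Let $S\subset M$ be any surface dual to $\chi$, connected or not. The closure of the $m$-th power of $E_S$ is $M_m$. So Theorem \ref{main} and (T4) give
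\begin{equation}\label{trace}
\Trace(T_G^m)=Z_G(M_m)=\Trace(Z_G(E_S)^m)\qquad(m\ge1).
\end{equation}
These numbers are positive by \eqref{DW}. Hence
\begin{equation}\label{walker}
1\le\rho_G\le\dim V_G(S).
\end{equation}

\section{Twisted homology of a fundamental domain}\label{homology}

In this section and the next, $M$ is irreducible and $\|\chi\|>0$. We fix an integer $c\ge1$.

Let $N$ be a closed connected $3$-manifold, $0\ne\phi\in H^1(N;\bz)$, and $\psi:\pi_1N\to\bz/\ell$ a homomorphism. Put $\zeta=\exp(2\pi i/\ell)$. A loop $\gamma$ acts on $\Lambda=\bc[t^{\pm1}]$ by $\zeta^{\psi(\gamma)}t^{\phi(\gamma)}$. The \emph{width} of a non-zero Laurent polynomial is its top degree minus its bottom degree. We say that $\psi$ \emph{detects} $\phi$ if the modules $H_i(N;\Lambda)$ are torsion and their orders $\Delta_i$ satisfy
\[
\width\Delta_1-\width\Delta_0-\width\Delta_2=\|\phi\|.
\]
The left side is the width of the Reidemeister torsion $\Delta_1/(\Delta_0\Delta_2)$.

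The next proposition is what the proofs in \cite{FV1,FN} establish. We recall the steps because we need $\ell$ to be large.

\begin{prop}\label{detect}
There are a prime $\ell>c$, a connected finite cover $\tM\to M$, and a homomorphism $\psi:\pi_1\tM\to\bz/\ell$ that detects the pull-back $\tc$ of $\chi$.
\end{prop}

\begin{proof}
For a cover of degree $d$ we have $\|\tc\|=d\|\chi\|>0$ by \cite[Corollary 6.13]{Ga1}.

Suppose first that $M$ is a graph manifold. Positivity of the norm rules out covers that are $S^3$, a torus bundle, or a non-trivial circle bundle \cite[\S3]{FN}. Then \cite[\S2 and Theorem 2.15]{N} gives the following for all but finitely many primes $\ell$. There is a finite cover $\tM$, made of blocks $F_v\times S^1$ with $e(F_v)<0$ glued along tori, and there is $\psi:\pi_1\tM\to\bz/\ell$ that is non-zero on the fiber $f_v$ of every block. By \cite[\S3]{FN}, the torsion is $\prod_v(1-\zeta^{\psi(f_v)}t^{\tc(f_v)})^{-e(F_v)}$, and its width is $\|\tc\|$.

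Otherwise, by theorems of Agol, Przytycki-Wise and Wise, there is a finite cover in which $\tc$ is a limit of fibered rational classes \cite[Theorem 4.3]{FN}. If $\tc$ is itself fibered, then $\psi=0$ detects it, for any $\ell$. If not, then $b_1(\tM)\ge2$. Let $J=H_1(\tM)/\text{torsion}$, and let $\Delta\in\bz[J]$ be the Alexander polynomial. The Alexander and Thurston norms agree on fibered classes \cite{Mc}, hence on $\tc$ by continuity. That is, the largest and smallest values of $\tc$ on the support of $\Delta$ differ by $\|\tc\|$.

Let $\Delta_+$ and $\Delta_-$ be the sums of the terms of $\Delta$ on which these two values are attained. Choose a homomorphism $\Psi:J\to\bz$ that is injective on the support of $\Delta$. The Laurent polynomials $\Psi(\Delta_\pm)$ are non-zero, so they do not vanish at $\zeta$ when $\ell$ is a large prime. Put $\psi=\Psi\bmod\ell$. Since $b_1(\tM)\ge2$, the torsion is the image of $\Delta$ under $f\mapsto\zeta^{\psi(f)}t^{\tc(f)}$; see \cite[Chapter II]{T2} and \cite[\S5]{FV1}. This image is non-zero and has width $\|\tc\|$.
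\end{proof}

Fix such $\ell$, $\tM$ and $\psi$, and let $d$ be the degree of the cover. Let $\Sigma$ be a norm-minimizing surface dual to $\chi$ with as few components as possible. Let $E$ be $M$ cut along $\Sigma$, with ends $\Sigma_-$ and $\Sigma_+$. Tildes denote the induced $d$-fold covers.

No non-empty union of components of $\Sigma$ is null-homologous, since it could be deleted. This has two consequences. First, $\Sigma$ contains no sphere, so $-e(\tS)=d\|\chi\|$. Second, every component of $E$ meets both $\Sigma_-$ and $\Sigma_+$. The same then holds for $\tE$.

The following Mayer-Vietoris argument is of the kind used in \cite{FK,AD}.

\begin{lem}\label{acyclic}
With coefficients in $\bc$ twisted by $\zeta^\psi$, we have $H_*(\tE,\tS_\pm)=0$.
\end{lem}

\begin{proof}
Let $\iota_\pm:H_i(\tS)\to H_i(\tE)$ be induced by the two inclusions. There is an exact sequence
\[
\cdots\to H_i(\tS)\otimes\Lambda\xrightarrow{\iota_--t\iota_+}H_i(\tE)\otimes\Lambda\to H_i(\tM;\Lambda)\to\cdots.
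\]
The modules $H_i(\tM;\Lambda)$ are torsion and the others are free. So $\iota_--t\iota_+$ is injective with cokernel $H_i(\tM;\Lambda)$. Hence $H_i(\tS)$ and $H_i(\tE)$ have the same dimension $b_i$, and $\Delta_i=\det(\iota_--t\iota_+)$. Thus $\width\Delta_i\le b_i$, with equality exactly when both $\iota_\pm$ are isomorphisms in degree $i$.

Every component of $\tE$ meets both ends. So $H_0(\tE,\tS_\pm)=0$ and $H_3(\tE,\tS_\pm)\cong H^0(\tE,\tS_\mp)=0$. Therefore $\iota_\pm$ are onto in degree $0$ and injective in degree $2$, hence are isomorphisms in those degrees. Now
\[
d\|\chi\|=\width\Delta_1-b_0-b_2\le b_1-b_0-b_2=-e(\tS)=d\|\chi\|.
\]
So $\iota_\pm$ are isomorphisms in degree $1$ as well.
\end{proof}

Given a prime $p\equiv1\pmod\ell$, fix $u\in\fp^\times$ of order $\ell$. Let $\fp(j)$ denote $\fp$ with the generator of $\bz/\ell$ acting by $u^j$. It becomes a local system through $\psi$.

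\begin{lem}\label{modp}
There is a prime $p\equiv1\pmod\ell$ such that $H^*(\tE,\tS_\pm;\fp(j))=0$ for $1\le j\le c$.
\end{lem}

\begin{proof}
Consider the cochain complexes of $(\tE,\tS_\pm)$ with coefficients in $\bz[\zeta]$ twisted by $\zeta^\psi$. They are finite complexes of free modules. By Lemma \ref{acyclic}, duality and complex conjugation, they become acyclic over $\mathbb Q(\zeta)$. So they are acyclic, hence contractible, over $\bz[\zeta,1/a]$ for some integer $a\ge1$. By Dirichlet's theorem, choose $p\equiv1\pmod\ell$ not dividing $a$. For $1\le j\le c<\ell$, apply the ring homomorphism $\bz[\zeta,1/a]\to\fp$ that sends $\zeta$ to $u^j$.
\end{proof}

\section{Flat colorings of a fundamental domain}\label{flat}

\subsection{A $p$-group with few conjugacy classes}
For primes $\ell>c$ and $p\equiv1\pmod\ell$, let $P$ be the group, under substitution, of the series
\[
f(z)=z+a_1z^2+\dots+a_cz^{c+1}\in\fp[z]/(z^{c+2}).
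\]
This is a quotient of the Nottingham group, of order $p^c$. Let $P_j$ be the subgroup where $a_1=\dots=a_{j-1}=0$, so that $P_1=P$ and $P_{c+1}=1$. The generator of $\bz/\ell$ acts on $P$ by $f(z)\mapsto u^{-1}f(uz)$.

\begin{lem}\label{group}
The $P_j$ form a $\bz/\ell$-invariant central series with $P_j/P_{j+1}\cong\fp(j)$. Moreover $k(P)\le|P|^{3/c}$.
\end{lem}

\begin{proof}
The action multiplies $a_j$ by $u^j$. If $f=z+az^{i+1}+\cdots$ and $f'=z+bz^{j+1}+\cdots$, then
\[
f\circ f'-f'\circ f=(i-j)ab\,z^{i+j+1}+\text{higher terms}.
\]
This gives the first assertion.

Let $f\in P_i\setminus P_{i+1}$. Since $c<p$, the formula shows that the centralizer $C_f$ misses $P_j\setminus P_{j+1}$ unless $j=i$ or $j>c-i$. So $|C_f|\le p^{i+1}$. As $|P_i|=p^{c-i+1}$, we get
\[
|P|\,k(P)=\sum_f|C_f|\le p^c+c\,p^{c+2}.
\]
Hence $k(P)\le1+cp^2\le p^3$.
\end{proof}

\subsection{The matrix of the character $\psi$}
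Let $Y$ be a finite triangulated space with $v(Y)$ vertices. A \emph{flat $G$-coloring} of $Y$ labels the oriented edges by elements of $G$, so that opposite orientations have inverse labels and the product around each triangle is $1$. Let $\F(Y,G)$ be the set of flat colorings. If $Y$ is connected, then
\begin{equation}\label{count}
|\F(Y,G)|=|G|^{v(Y)-1}|\Hom(\pi_1Y,G)|.
\end{equation}

Triangulate $M$ with $\Sigma$ as a subcomplex, and give $E$ and all covers the induced triangulations. Represent $\psi$ by a flat $\bz/\ell$-coloring of $\tM$. Take $p$ from Lemma \ref{modp}, and put $Q=P\rtimes\bz/\ell$. For a subcomplex $Y$ of $\tE$ or $\tS$, let $\F_\psi(Y)$ be the set of flat $Q$-colorings that project to $\psi$. A function $x$ from the vertices of $Y$ to $P$ acts on $\F_\psi(Y)$: the label $q$ of an edge from $y$ to $y'$ becomes $x(y)\,q\,x(y')^{-1}$. We call this a \emph{gauge transformation}.

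The next lemma is the usual obstruction argument, in the spirit of \cite{St}. Compare the use of solvable quotients in \cite{FV2}.

\begin{lem}\label{lift}
Let $Y'\subset Y$ be a subcomplex, possibly empty, with $H^2(Y,Y';\fp(j))=0$ for $1\le j\le c$. Then every element of $\F_\psi(Y')$ has exactly $\prod_{j=1}^c|Z^1(Y,Y';\fp(j))|$ extensions to $\F_\psi(Y)$. Here $Z^1$ denotes the group of relative $1$-cocycles.
\end{lem}

\begin{proof}
We lift $\psi$ successively through the maps $Q/P_{j+1}\to Q/P_j$. The kernel is $\fp(j)$, and $Q$ acts on it through $\bz/\ell$. Suppose we have a flat $Q/P_j$-coloring of $Y$ compatible with the given coloring of $Y'$. Lift the labels of the edges outside $Y'$ arbitrarily. The products around the triangles form a relative $2$-cocycle with coefficients in $\fp(j)$. Changing the lifts by a relative $1$-cochain changes this cocycle by the coboundary of that cochain. So flat lifts exist, and they form a torsor under $Z^1(Y,Y';\fp(j))$.
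\end{proof}

Let $R_\psi$ be the square matrix indexed by $\F_\psi(\tS)$ whose $(\alpha,\beta)$ entry is the number of elements of $\F_\psi(\tE)$ restricting to $\alpha$ on $\tS_-$ and to $\beta$ on $\tS_+$.

\begin{prop}\label{sector}
The eventual rank of $R_\psi$ is at least $|P|^{d\|\chi\|}$.
\end{prop}

\begin{proof}
Let $\mathcal O$ be the set of gauge orbits in $\F_\psi(\tS)$.

{\bf Step 1: The eventual rank is at least $|\mathcal O|$.}
Put $\nu=v(\tE)-v(\tS)$. By Lemma \ref{modp}, $Z^1(\tE,\tS_\pm;\fp(j))$ is isomorphic to the group of relative $0$-cochains, which has order $p^\nu$. By Lemma \ref{lift}, every element of $\F_\psi(\tS_\pm)$ has exactly $|P|^\nu$ extensions to $\tE$.

There are also $|P|^\nu$ gauge transformations of $\tE$ that are trivial on $\tS_\pm$. They act freely on these extensions, because every component of $\tE$ meets $\tS_\pm$. So they act transitively. It follows that restriction to either end is a bijection from the gauge orbits of $\F_\psi(\tE)$ to $\mathcal O$.

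Hence there is a permutation $\theta$ of $\mathcal O$ such that a coloring of $\tE$ restricts into $o$ on $\tS_-$ exactly when it restricts into $\theta(o)$ on $\tS_+$. The indicator vectors of the orbits satisfy
\[
R_\psi1_{\theta(o)}=|P|^\nu\,1_o.
\]
So $R_\psi$ restricts to an automorphism of their span.

{\bf Step 2: Counting the orbits.}
Let $S$ be a component of $\tS$. It has positive genus. If $\psi$ vanishes on $\pi_1S$, then $\F_\psi(S)$ is in bijection with $\F(S,P)$. By \eqref{count} and \eqref{FM}, it has at least $|P|^{v(S)-e(S)}$ elements.

If $\psi$ does not vanish on $\pi_1S$, then each $\fp(j)$ with $1\le j\le c$ is a non-trivial local system on $S$. By Poincar\'e duality, $H^2(S;\fp(j))=0$. So the dimension of $Z^1(S;\fp(j))$ is the number of edges minus the number of triangles, which is $v(S)-e(S)$. Lemma \ref{lift} gives $|\F_\psi(S)|=|P|^{v(S)-e(S)}$.

In both cases an orbit has at most $|P|^{v(S)}$ elements, so there are at least $|P|^{-e(S)}$ orbits. Multiplying over the components gives $|\mathcal O|\ge|P|^{-e(\tS)}=|P|^{d\|\chi\|}$.
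\end{proof}

\section{Proof of Theorem \ref{growth}}\label{proofgrowth}

A sum of matrices can have much smaller eventual rank than one of its terms, even when all entries are non-negative. The next lemma shows that, for even tensor powers, the loss is at most polynomial.

\begin{lem}\label{tensor}
Let $R_1,\dots,R_b$ be real square matrices of the same size, and suppose that $R_1$ has eventual rank $\rho\ge1$. Then $\Phi=\sum_iR_i^{\otimes2n}$ has eventual rank at least $\rho^{2n}/(n+1)^{\rho^2}$.
\end{lem}

\begin{proof}
Let the $R_i$ act on the Euclidean space $W$, and put $U=W^{\otimes n}$ and $A_i=R_i^{\otimes n}$. Identifying $U\otimes U$ with $\End(U)$, we have $\Phi(Y)=\sum_iA_iYA_i^{\top}$.

Let $\mathcal A\subset\End(U)$ be the span of the permutations of the $n$ tensor factors. It commutes with every $A_i$. So for $a\in\mathcal A$ and $m\ge1$,
\[
\Phi^m(a)\,a^{\top}=\sum_{I}(aA_I)(aA_I)^{\top},
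\]
where $A_I$ runs over the products $A_{i_1}\cdots A_{i_m}$. Each term is positive semidefinite. Hence $\Phi^m(a)=0$ forces $aA_1^m=0$. Then $a$ vanishes on $W_0^{\otimes n}$, where $W_0=\bigcap_j\operatorname{im}R_1^j$ has dimension $\rho$. So for every $m$, the rank of $\Phi^m$ is at least the dimension of the image $\mathcal A_0$ of $\mathcal A$ in $\End(W_0^{\otimes n})$.

The real irreducible representations of the symmetric group $\mathfrak S_n$ are absolutely irreducible. Let those occurring in $W_0^{\otimes n}$ have dimensions $f_\lambda$ and multiplicities $m_\lambda$. Then $\dim\mathcal A_0=\sum f_\lambda^2$. The commutant of $\mathcal A_0$ is the space of symmetric tensors in $\End(W_0)^{\otimes n}$, so
\[
\sum m_\lambda^2=\binom{n+\rho^2-1}{n}\le(n+1)^{\rho^2}.
\]
By the Cauchy-Schwarz inequality, $\rho^{2n}=(\sum f_\lambda m_\lambda)^2\le(n+1)^{\rho^2}\dim\mathcal A_0$.
\end{proof}

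\begin{proof}[Proof of Theorem \ref{growth}]
Choose $c>3/\epsilon$. If $\|\chi\|=0$, take $G=P$ for any primes $\ell>c$ and $p\equiv1\pmod\ell$, and use Lemma \ref{group} and \eqref{walker}. So assume $\|\chi\|>0$, and keep the notation of Sections \ref{homology} and \ref{flat}.

{\bf Step 1: The groups.}
The wreath product $H=(\bz/\ell)\wr\mathfrak S_d$ acts on $P^d$. Put
\[
G_n=(P^d)^n\rtimes H,
\]
with the diagonal action. Thus $G_1=Q\wr\mathfrak S_d$. A lift of a flat $H$-coloring to $G_n$ is the same thing as an $n$-tuple of lifts to $G_1$.

{\bf Step 2: A matrix with the right eigenvalues.}
For $\sigma\in\F(E,H)$, let $R_\sigma$ be the square matrix indexed by $\F(\Sigma,G_1)$ whose $(\alpha,\beta)$ entry is the number of lifts of $\sigma$ to $G_1$ restricting to $\alpha$ on $\Sigma_-$ and to $\beta$ on $\Sigma_+$.

The trace of $R_{\sigma_1}\cdots R_{\sigma_m}$ is zero unless the $\sigma_i$ fit together cyclically into a flat $H$-coloring of $M_m$. If they do, it is the number of lifts of that coloring to $G_1$. Put $\Phi_n=\sum_\sigma R_\sigma^{\otimes n}$. Then
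\[
\Trace(\Phi_n^m)=\sum_{\sigma_1,\dots,\sigma_m}\big(\Trace(R_{\sigma_1}\cdots R_{\sigma_m})\big)^n=|\F(M_m,G_n)|.
\]
By \eqref{count}, \eqref{DW} and \eqref{trace}, this equals $|G_n|^{m\,v(M)}\Trace(T_{G_n}^m)$. So $\Phi_n$ and $|G_n|^{v(M)}T_{G_n}$ have the same non-zero eigenvalues, with multiplicity. In particular, the eventual rank of $\Phi_n$ is $\rho_{G_n}$.

{\bf Step 3: One summand has large eventual rank.}
Number the $d$ preimages in $\tM$ of each vertex of $M$. Lifting edges then describes the cover by a flat $\mathfrak S_d$-coloring of $M$. A lift of this coloring to $Q\wr\mathfrak S_d$ assigns an element of $Q$ to each of the $d$ lifts of each edge, and it is flat exactly when it defines a flat $Q$-coloring of the cover. The same holds over $E$ and $\Sigma$, and with $\bz/\ell$ in place of $Q$.

So $\psi$ defines a flat $H$-coloring of $M$. Let $\sigma_0$ be the induced coloring of $E$. The lifts of $\sigma_0$ to $G_1$ are the elements of $\F_\psi(\tE)$, and $R_{\sigma_0}$ is $R_\psi$ bordered by zeros. By Proposition \ref{sector}, its eventual rank $\rho$ is at least $|P|^{d\|\chi\|}$. Note that $\rho$ does not depend on $n$.

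{\bf Step 4: The estimates.}
We have $|G_{2n}|=|H|\,|P|^{2nd}$. By Lemma \ref{tensor},
\[
\rho_{G_{2n}}\ge|P|^{2nd\|\chi\|}/(n+1)^{\rho^2}.
\]
If $G'$ is a subgroup of a finite group $G$, then $k(G)\le[G:G']\,k(G')$. Indeed, every irreducible representation of $G$ occurs in one induced from an irreducible of $G'$, and by Frobenius reciprocity each of these has at most $[G:G']$ constituents. With Lemma \ref{group}, this gives $k(G_{2n})\le|H|\,|P|^{6nd/c}$. Therefore
\[
\liminf_{n\to\infty}\frac{\log\rho_{G_{2n}}}{\log|G_{2n}|}\ge\|\chi\|,
\qquad
\limsup_{n\to\infty}\frac{\log k(G_{2n})}{\log|G_{2n}|}\le\frac3c<\epsilon.
\]
Take $G=G_{2n}$ with $n$ large.
\end{proof}

\section{The genus of a knot and the Thurston norm}\label{applications}

For an oriented knot $K\subset S^3$, we take $M$ to be $0$-surgery on $K$ and $\chi$ to be the class that is $1$ on a meridian.

\begin{thm}\label{genus}
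Suppose that $M$ is irreducible and that $\|\chi\|$ is attained by a connected dual surface of genus $g$. Then $g\ge1$, and there is a finite group $G$ with
\[
\dim V_G(\Sigma_{g-1})<\rho_G(M,\chi)\le\dim V_G(\Sigma_g).
\]
Consequently, for every knot $K$,
\[
\operatorname{genus}(K)=\max_G\ \min\{g:\ \rho_G\le\dim V_G(\Sigma_g)\}.
\]
\end{thm}

\begin{proof}
Spheres in $M$ are null-homologous, so $g\ge1$ and $\|\chi\|=2g-2$. The upper bound holds for every $G$ by \eqref{walker}.

If $g\ge2$, apply Theorem \ref{growth} with $\epsilon=1/4$. Lemma \ref{dim} gives
\[
\dim V_G(\Sigma_{g-1})\le|G|^{2g-3+1/4}<|G|^{2g-2-1/4}\le\rho_G.
\]

If $g=1$, we must find $G$ with $\rho_G>1$. Suppose there is none. Then $\Trace(T_G^2)=(\Trace T_G)^2$ for all $G$. By \eqref{trace} and \eqref{DW},
\[
|\Hom(\pi_1M_2,G)|\cdot|G|=|\Hom(\pi_1M,G)|^2.
\]
So the fundamental groups of $M_2\#(S^1\times S^2)$ and $M\#M$ have equally many homomorphisms to every finite group. By induction on $|G|$, they have equally many epimorphisms onto every finite group. Hence their profinite completions are isomorphic \cite{DFPR}. By a theorem of Wilton and Zalesskii \cite[Theorem A]{WZ}, the profinite completion of the fundamental group of a closed orientable $3$-manifold determines the number of its $S^1\times S^2$ summands. The first manifold has such a summand and the second has none, a contradiction.

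Now let $K$ be a knot. By \eqref{walker}, the minimum in the formula is at most $\operatorname{genus}(K)$ for every $G$. This settles the unknot. For a non-trivial knot, Gabai \cite[Corollary 8.3]{Ga2} proved that $M$ is prime and that every non-separating connected surface in $M$ has genus at least $\operatorname{genus}(K)$. So $M$ is irreducible, and a capped-off Seifert surface of minimal genus attains $\|\chi\|$. The formula follows from the first part and the monotonicity in Lemma \ref{dim}.
\end{proof}

\begin{thm}\label{norm}
Suppose that $M$ is irreducible and that some norm-minimizing surface dual to $\chi$ has no torus component. This holds for every $\chi$ if $M$ is hyperbolic. Then
\[
\|\chi\|=\lim_{\epsilon\to0^+}\ \sup\left\{\frac{\log\rho_G(M,\chi)}{\log|G|}:\ G\ne1,\ k(G)\le|G|^\epsilon\right\}.
\]
\end{thm}

\begin{proof}
In a closed hyperbolic manifold every embedded torus is null-homologous, so tori can be deleted from a norm-minimizing surface.

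Let $S$ be a surface as in the hypothesis, with $b$ components. The module $V_G(S)$ is the tensor product of the modules of the components. So \eqref{walker} and Lemma \ref{dim} give $\rho_G\le|G|^{\|\chi\|}k(G)^{2b}$. The supremum is therefore at most $\|\chi\|+2b\epsilon$. By Theorem \ref{growth}, it is at least $\|\chi\|-\epsilon$.
\end{proof}

\begin{rem}
Tori are excluded only because of the upper bound: Lemma \ref{dim} does not make $\dim V_G(\Sigma_1)$ as small as $|G|^{o(1)}$. For every irreducible $M$, the limit is still at least $\|\chi\|$.
\end{rem}

\section{Example}\label{example}

Let $K$ be a knot and let $G=\bz/p$ with $p$ prime. The Alexander module $W$ of $K$ over $\fp$ is a vector space whose dimension $\delta$ is the width of the Alexander polynomial modulo $p$. We have $H_1(M_m;\fp)\cong\fp\oplus W/(t^m-1)W$. So by \eqref{DW}, $Z_G(M_m)$ is the number of fixed points of $t^m$ on $W$. By \eqref{trace}, $T_G$ has the same non-zero eigenvalues as the permutation matrix of $t$ on the finite set $W$. Thus $\rho_G=p^\delta$, while $\dim V_G(\Sigma_g)=p^{2g}$.

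For these groups, Walker's bound is therefore the classical inequality $2\operatorname{genus}(K)\ge\delta$. It gives nothing for the Conway knot, which has genus $3$ and trivial Alexander polynomial. By Theorem \ref{genus}, there is nevertheless a finite group $G$ for which the tangle endomorphism of every surgery presentation of that knot has more than $\dim V_G(\Sigma_2)$ non-zero eigenvalues.

\end{document}
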